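\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjD}{Conjecture D}
\theoremstyle{definition}
\newtheorem{mrem}{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\M}{\mathrm M}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
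\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rl}{R_{(\ell)}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Quaternionic periods and theta lifts]{Quaternionic periods and theta lifts:\\ a short proof of a theorem of Ichino and Prasanna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichino and Prasanna showed that their integral form of Shimura's conjecture on Petersson norms follows from a conjecture on the integrality of a quaternionic theta lift. We give a short proof of this theorem. The main point is a construction of the global Weil representation that needs no cocycles: the three quaternion algebras involved are treated symmetrically, and automorphy is checked only on elements that stabilize a rational Lagrangian.
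\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the Petersson norms of a Hilbert modular newform and of its Jacquet--Langlands transfers. Shimura \cite{Sh} predicted that, up to algebraic factors, these norms are monomials in a few basic periods. Harris \cite{Ha} proved this under a local hypothesis, later weakened by Yoshida \cite{Yo}. Over $\Q$, Prasanna \cite{Pr} found that ratios of such norms also have integrality properties. Ichino and Prasanna \cite{IP} then formulated an integral version of Shimura's conjecture over any totally real field, and their main theorem deduces it from a conjecture about a theta lift. Our purpose is to give a short proof of that theorem.

We keep their setting. Let $F$ be totally real, with integers $\fo$, adeles $\A$, class number $h_F$ and discriminant $D_F$. Let $\Pi$ be the cuspidal representation of $\GL_2(\A)$ attached to a Hilbert newform of weight $((k_v)_{v\mid\infty},r)$, where $k_v\ge1$ and $k_v\equiv r \bmod 2$, and of conductor $\fN=\prod\fp_v^{n_v}$. At each $v\mid\fN$ we assume that the unitary twist $\pi_v$ of $\Pi_v$ is either
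\begin{itemize}
\item[(st)] an unramified twist of the Steinberg representation, or
\item[(rps)] induced from an unramified character and a ramified character $\mu_v$.
\end{itemize}
Let $\Sigma_\Pi$ consist of the places of type (st) and the real places with $k_v\ge2$. Put
\[
N(\Pi)=2h_FD_F\cdot\mathrm N\fN\cdot(\max k_v)!,\qquad R=\cO_{\overline\Q}[1/N(\Pi)],
\]
and let $\Lambda$ be the value at $s=1$ of the completed adjoint $L$-function of $\Pi$. Every quaternion algebra $B$ whose ramification set $\Sigma_B$ lies in $\Sigma_\Pi$ has a period $q_B\in\C^\times/R^\times$, the Petersson norm of an integrally normalized newform on $B^\times$ (see \S\ref{ss:q}). The first conjecture of \cite{IP} factors these periods.

\begin{conjA}
There are $c_v\in\C^\times/R^\times$ for $v\in\Sigma_\Pi$, represented by elements of $R$ when $v$ is finite, such that $q_B=\Lambda/\prod_{v\in\Sigma_B}c_v$ whenever $\Sigma_B\subset\Sigma_\Pi$.
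\end{conjA}

Fix a prime $\ell\nmid N(\Pi)$. Let $\Rl$ be the ring of algebraic numbers that are integral at all primes above $\ell$, and write $a\sim b$ if $a/b\in\Rl^\times$. Let $B_1\not\cong B_2$ be quaternion algebras ramified only in $\Sigma_\Pi$, and let $B$ be their product in the Brauer group. A suitably normalized theta lift takes the newform $f_B$ to $\alpha(B_1,B_2)\,f_{B_1}\otimes f_{B_2}$ for a scalar $\alpha(B_1,B_2)$ (see \S\ref{s:schwartz}). The second conjecture describes this scalar.

\begin{conjD}
Suppose that no real place ramifies in both $B_1$ and $B_2$. Then $\alpha(B_1,B_2)$ is a nonzero element of $\Rl$. It is a unit of $\Rl$ if no place ramifies in both.
\end{conjD}

\begin{mthm}[Ichino--Prasanna]\label{t:main}
Let $\Xi$ be a nonempty set of primes not dividing $N(\Pi)$. If Conjecture D holds for every $\ell\in\Xi$, then Conjecture A holds with $R[1/\ell:\ell\notin\Xi]$ in place of $R$. In particular, Conjecture D for all $\ell\nmid N(\Pi)$ implies Conjecture A.
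\end{mthm}

As in \cite{IP}, this follows quickly from an unconditional relation between periods.

\begin{mthm}\label{t:rel}
If $B_1$, $B_2$ and $B$ are division algebras, then $|\alpha(B_1,B_2)|^2\,q_{B_1}q_{B_2}\sim\Lambda\, q_B$.
\end{mthm}

The longest part of \cite{IP} splits the metaplectic cover over a similitude group, compatibly with rational points and with doubling. This is done by evaluating Rao's cocycle case by case on $8\times8$ and $16\times16$ matrices, starting from Kudla's splittings \cite{Ku}. A later construction for skew-hermitian spaces of any dimension is in \cite[Appendix A]{IP2}, and unitary similitude groups are treated in \cite{Ch}. Our proof differs in three ways.
\begin{enumerate}
\item At every place one of $B_1,B_2,B$ is split, so the local Weil representation is the classical one. We show that the rational points are generated by elements which stabilize a rational Lagrangian and are triangular in a split factor at every place. For these the product formula is visible. Compatibility with doubling then follows from strong approximation. This replaces Appendices B, C and D of \cite{IP}.
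\item Theorem \ref{t:main} uses Conjecture D only when all three algebras are division algebras. The theta integrals are then over compact spaces. No regularization or cuspidality argument is needed, and the doubling integral has a single orbit.
\item Each Schwartz function stays in the local model in which it is defined, so it is never rewritten in a global polarization. The local zeta integrals take a few lines each.
\end{enumerate}

\begin{mrem}
The choice of Schwartz functions, the plan of using the Rallis inner product formula, and the deduction in \S\ref{ss:cv} are due to Ichino and Prasanna. We take definitions from \cite{IP}, but none of its results. Besides the classical theory of $\GL_2$, of quaternion algebras and of the Weil representation, our one input is Yamana's Siegel--Weil formula. It is also used in \cite{IP}, and we need only its anisotropic case. We do not study the theta lift when $B_1$ or $B_2$ is split. The standing assumption of \cite{IP} that $\fN$ is prime to $2D_F$ matters only in \S\ref{ss:compare}, where we match their choices with ours.
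\end{mrem}

Section \ref{s:periods} recalls the periods. Section \ref{s:theta} constructs the theta lift and Section \ref{s:schwartz} defines $\alpha(B_1,B_2)$. Section \ref{s:rallis} computes the norm of the lift, and Section \ref{s:main} proves the two theorems.

\section{Quadratic periods}\label{s:periods}

\subsection{Measures}
We write $\nu$ for reduced norms, $*$ for main involutions, $B^1=\ker\nu$, $[G]=G(F)\backslash G(\A)$ and $q_v=\mathrm N\fp_v$. Integrals over $[G]$, or over $[G]$ modulo the center, use the invariant \emph{probability} measure. So does the norm $\|f\|$ of an automorphic form.

On $B^1(\A)$ we use the \emph{standard} measure. It gives volume $1$ to the maximal compact subgroups of $B_v^1$, except at split real places, where it is $y^{-2}dx\,dy\,d\kappa$ with $\vol(\mathrm{SO}_2)=1$. By the mass formula \cite{Vi}, the standard volume of $[B^1]$ is
\[
M_B=D_F^{3/2}\zeta_F(2)\prod_vM_{B,v},\qquad
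M_{B,v}=\begin{cases}1\ \text{ or }\ q_v-1&v\text{ finite},\\ \pi^{-1}\ \text{ or }\ (4\pi^2)^{-1}&v\text{ real},\end{cases}
\]
according as $B_v$ is split or not. We also use the norm theorem: $\nu(B^\times)$ consists of the elements of $F^\times$ that are positive at the real places in $\Sigma_B$.

\subsection{The invariants $q_B$}\label{ss:q}
Choose an Eichler order $\cO_B$ of reduced discriminant $\fN$, with an orientation $o_v:\cO_{B,v}\to\fo_v/\fp_v^{n_v}$ at each place of type (rps). Choose embeddings $\iota_v:\C\to B_v$ at the real places, and put $k_{B,v}=k_v$ or $k_v-2$ according as $B_v$ is split or not. Let $\chi_B$ be the character of $\widehat\cO_B^\times\times\prod_v\iota_v(\C^1)$ which is $\prod\mu_v\circ o_v$ on the first factor and sends $\iota_v(z)$ to $z^{k_{B,v}}$. The vectors of type $\chi_B$ in the unitary Jacquet--Langlands transfer $\pi_B$ form a line \cite{JL,Ca}. We call them \emph{new vectors}.

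We recall the normalization in \cite[\S1]{IP}. Identify each real $B_v$ with $\M_2(\R)$ or with the usual quaternions in $\M_2(\C)$, in such a way that $\cO_B$ preserves $\mathcal L=\Rl^2\subset\C^2$. There is an automorphic vector bundle $\mathcal V$ on the Shimura variety of $B^\times$ whose fiber at the point given by the $\iota_v$ is $\bigotimes_v\mathcal V_v$. Here $\mathcal V_v$ is $\mathrm{Sym}^{k_{B,v}}(\C^2)\otimes\det^{(r-k_{B,v})/2}$ if $v\in\Sigma_B$, and is the line of weight $k_{B,v}$ in that space otherwise. The metric on $\mathcal V$, twisted by $|\nu|^r$ on the finite adeles, is induced by
\begin{equation}\label{e:metric}
\|x\|^2=2|\det(x,\bar x)|\quad(v\notin\Sigma_B),\qquad
\|x\|^2=\bigl|\det\bigl(x,\smat01{-1}0\bar x\bigr)\bigr|\quad(v\in\Sigma_B),
\end{equation}
where $x$ is an eigenvector of $\iota_v$ in the first case. The new vectors correspond to a line of sections of $\mathcal V^\vee$. Let $s_B$ be a section in this line that is primitive for the canonical integral model \cite{Ki,Lo}, or for the lattice given by $\mathcal L$ if $B$ is totally definite. Then $q_B$ is the integral of $\|s_B\|^2$ over the Shimura variety of level $\widehat\cO_B^\times$, for the hyperbolic measure times the counting measure. Normalizing at all $\ell\nmid N(\Pi)$ at once gives the class in $\C^\times/R^\times$.

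The choices do not affect $q_B$ modulo $\Rl^\times$. By weak approximation, two oriented orders are conjugate by a rational element times a finite adele that is trivial at $\ell$. Two identifications at a real place differ by an element of $\GL_2(\Rl)$. Each of these changes preserves the integral structure and scales the metric by an $\ell$-unit.

To pass to scalar forms we assume the following.
\begin{equation}\label{e:cm}
\text{Each $\iota_v(\C)$ contains a pure quaternion $\bi\in\cO_B\otimes\Z_{(\ell)}$ whose square is a unit at $\ell$.}
\end{equation}
Let $\mathbf v\in\bigotimes\mathcal V_v$ be a vector of weight $(k_{B,v})_v$ that is primitive for the lattice given by $\mathcal L$. The normalized new vector is $f_B(g)=(s_B(g),\mathbf v)\,|\nu(g)|^{-r/2}$. Put $e_B=\prod_ve_{B,v}$, where
\[
e_{B,v}=\begin{cases}q_v^{n_v-1}(q_v+1)&v\mid\fN,\ v\notin\Sigma_B,\\ k_v-1&v\mid\infty,\ v\in\Sigma_B,\\ 1&\text{otherwise}.\end{cases}
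\]
Thus $e_B$ is the rank of $\mathcal V$ times the index $I$ of $\widehat\cO_B^\times$ in a maximal compact subgroup.

\begin{lem}\label{l:q}
We have $q_B\sim e_BM_B\|f_B\|^2$.
\end{lem}

\begin{proof}
By the mass formula the Shimura variety has volume $2h_FIM_B$. Schur orthogonality for the compact factors of $B^1(F\otimes\R)$ then gives $q_B=2h_Fe_BM_B\|f_B\|^2/\|\mathbf v\|^2$.

Let $x\in\mathcal L$ be a primitive eigenvector of $\bi$. The antilinear map appearing in \eqref{e:metric} commutes with $B_v$ and preserves $\mathcal L$, so it takes $x$ to a primitive eigenvector for the opposite eigenvalue. The two eigenvalues differ by a unit, so the two vectors form a basis of $\mathcal L$. Hence $\|x\|^2\sim1$, and therefore $\|\mathbf v\|^2\sim1$.
\end{proof}

Write $L_v$ for the factor of $\Lambda$ at $v$. It is $\zeta_v(2)$ in case (st) and $\zeta_v(1)$ in case (rps), and $L_v=\Gamma_\R(2)\Gamma_\C(k_v)\sim\pi^{-k_v-1}$ at real places. Let $S$ be the set of places dividing $\fN\infty$. The following is classical.

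\begin{lem}\label{l:split}
We have $q_{\M_2(F)}\sim\Lambda$.
\end{lem}

\begin{proof}
In the normalization of \cite{IP}, the integral structure for $\M_2(F)$ is the one given by $q$-expansions \cite[\S5]{DR}. So we may take $f=f_{\M_2(F)}$ to be the newform with first Fourier coefficient $1$. The Rankin--Selberg method (\cite[\S4]{JS}, \cite[Proposition 3.1]{Zh}) gives
\[
\|f\|^2=D_F^{-1/2}\,\frac{L^S(1,\Pi,\ad)}{\zeta_F^S(2)}\prod_{v\mid\fN}\frac{w_v}{\zeta_v(1)}\prod_{v\mid\infty}w_v,
\qquad w_v=\int_{F_v^\times}\bigl|W_v\smat y001\bigr|^2d^\times y,
\]
where $W_v$ is the normalized Whittaker function. Here $w_v=\sum_{n\ge0}q_v^{-2n}=L_v$ in case (st), $w_v=\sum_{n\ge0}q_v^{-n}=L_v$ in case (rps), and $w_v=\Gamma(k_v)(4\pi)^{-k_v}$ at real places. Since $\zeta_v(2)/\zeta_v(1)\sim1/(q_v+1)$ for $v\mid\fN$, Lemma \ref{l:q} gives the result.
\end{proof}

\section{Theta correspondences}\label{s:theta}

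\subsection{Setup}\label{ss:setup}
Until \S\ref{ss:cv}, $B_1$, $B_2$ and $B_3=B$ are division algebras with trivial product in the Brauer group. Their ramification sets $\Sigma_i$ lie in $\Sigma_\Pi$. Each place belongs to none or to exactly two of the $\Sigma_i$.

We have $B_1\otimes B_2\otimes B_3=\operatorname{End}_F(\V)$ with $\dim\V=8$. The involution $*\otimes*\otimes*$ is symplectic, so it is adjoint to an alternating form on $\V$, which we fix. This gives a map to $\Sp(\V)$ from the group
\[
\cG=\{(g_1,g_2,g_3)\in B_1^\times\times B_2^\times\times B_3^\times:\ \nu(g_1)\nu(g_2)\nu(g_3)=1\}.
\]
Let $V$ be $\V$ regarded as a right $B$-module by $xb=b^*x$. The alternating form is half the trace of a skew-hermitian form on $V$, and $\mathrm{GU}(V)^0$ is $H=(B_1^\times\times B_2^\times)/\mathbb G_m$, with similitude factor $\nu(h)=\nu(h_1)\nu(h_2)$. The group $H^1=\ker\nu=\U(V)^0$ is anisotropic, and hence so is $V$.

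\subsection{Positive lifts}
Fix the standard character $\psi$ of $\A/F$. We use the following facts about the Heisenberg representation $\rho$ of $\V_v$ or $\V(\A)$ with central character $\psi$ \cite{We,LV}. Each symplectic transformation $g$ has a \emph{lift}, that is, a unitary operator $U$ with $U\rho(x)U^{-1}=\rho(gx)$. It is unique up to $\C^1$. For a Lagrangian $Y\subset\V_v$, the $\rho(Y)$-invariant functionals on smooth vectors form a line $\C\lambda_Y$, where $\lambda_Y$ is evaluation at $0$ in the Schr\"odinger model attached to $Y$.

Globally, the $\rho(\V(F))$-invariant functionals form a line $\C\Theta$. For any rational polarization $\V=X\oplus Y$ we may realize $\rho$ on $\cS(X(\A))$, with $\Theta(\varphi)=\sum_{x\in X(F)}\varphi(x)$ and with the $L^2$-norm for the Tamagawa measure.

\begin{lem}\label{l:pos}
\begin{enumerate}
\item If $g\in\Sp(\V_v)$ stabilizes a Lagrangian $Y$, it has a unique lift $U$ with $\lambda_Y\circ U\in\R_{>0}\lambda_Y$. This \emph{positive lift} does not depend on $Y$.
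\item If $g\in\Sp(\V)(F)$ stabilizes a rational Lagrangian, the tensor product of its positive lifts fixes $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For any lift $U$, the functional $\lambda_Y\circ U$ is $\rho(Y)$-invariant. This gives existence and uniqueness. If $g$ also stabilizes $Y'$, we may take
\[
\lambda_{Y'}=\int_{Y'/(Y\cap Y')}\lambda_Y\circ\rho(y)\,dy .
\]
Since $\rho(y)U=U\rho(g^{-1}y)$, a change of variables shows that $\lambda_{Y'}\circ U\in\R_{>0}\lambda_{Y'}$.

For (2), use a polarization $X\oplus Y$ with $gY=Y$. The positive lift at $v$ sends $\varphi(x)$ to $|\det A|_v^{1/2}\psi_v(Q(x))\varphi(Ax)$, where the linear map $A$ and the quadratic form $Q$ are rational and independent of $v$. The product of these operators fixes $\Theta$.
\end{proof}

\subsection{Local Weil representations}\label{ss:local}
Let $\{i,j,l\}=\{1,2,3\}$ and suppose that $B_{i,v}$ is split. Every place has such an $i$. A \emph{model of type $i$} consists of identifications
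\[
B_{i,v}=\M_2(F_v),\qquad B_{j,v}=B_{l,v}=D,\qquad \V_v=D\otimes F_v^2,
\]
under which $b_j\otimes b_l\otimes b_i$ acts by $x\otimes y\mapsto b_jxb_l^*\otimes b_iy$. The alternating form is then a multiple of $\tr(xx'^*)\det(y,y')$. Realize $\rho$ on $\cS(D)$, using the Lagrangian $D\otimes\binom10$. The classical Weil representation (\cite[Proposition 1.3]{JL}, \cite{Sz}, \cite[\S5]{HK}) is a representation $\omega_v$ of $\cG(F_v)$ by lifts, given by
\begin{equation}\label{e:weil}
\begin{gathered}
\omega_v\smat1b01\varphi(x)=\psi'(b\nu(x))\varphi(x),\qquad
\omega_v\smat01{-1}0\varphi=\varepsilon_D\,\widehat\varphi,\\
\omega_v\bigl(g_j,g_l,\smat a00d\bigr)\varphi(x)=|a/d|\,\varphi(a\,g_j^*xg_l).
\end{gathered}
\end{equation}
Here $\psi'(t)=\psi_v(ct)$ for some $c$, the unitary Fourier transform has kernel $\psi'(\tr(xy^*))$, and $\varepsilon_D=1$ or $-1$ according as $D$ is split or not. Rescaling a basis vector of $F_v^2$ changes $c$ at will. So we take $\psi'$ of conductor $\fo_v$ if $v$ is finite, and $\psi'(t)=e^{2\pi\sqrt{-1}t}$ if $v$ is real.

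By \eqref{e:weil}, $\omega_v(g)$ is the positive lift when $g_i$ is upper triangular. Conjugating by $\SL_2(F_v)$, we find:
\begin{equation}\label{e:P}
\text{if $g_i$ has an eigenvector in $F_v^2$, then $\omega_v(g)$ is the positive lift of $g$.}
\end{equation}
The group $\cG(F_v)$ is generated by the elements that have an eigenvector in every split factor. Hence \emph{$\omega_v$ does not depend on the model}, and \eqref{e:P} holds for every split factor.

Fix a lattice in $\V$ and orders in the $B_i$. For almost all $v$ we can identify them with $\fo_v^2\otimes\fo_v^2\otimes\fo_v^2$ and with $\M_2(\fo_v)$, and the lattice is self-dual. The vector fixed by this lattice is then the characteristic function $1_{\M_2(\fo_v)}$ in the models of all three types, and it is fixed by $\cG(\fo_v)$. We call these data \emph{unramified}. They define a representation $\omega=\bigotimes\omega_v$ of $\cG(\A)$.

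\subsection{The product formula}

\begin{prop}\label{p:prod}
We have $\Theta\circ\omega(\gamma)=\Theta$ for all $\gamma\in\cG(F)$.
\end{prop}

\begin{proof}
By the uniqueness of $\Theta$, we have $\Theta\circ\omega(\gamma)=\kappa(\gamma)\Theta$ for a character $\kappa$ of $\cG(F)$. At a real place in some $\Sigma_i$, two of the norms $\nu(\gamma_1),\nu(\gamma_2),\nu(\gamma_3)$ are positive, and hence all three are. By the norm theorem there is $\beta\in B_2^\times$ with $\nu(\beta)=\nu(\gamma_1)^{-1}$, and then $\gamma=(\gamma_1,\beta,1)(1,\beta^{-1}\gamma_2,\gamma_3)$. By symmetry we may assume that $\gamma_3=1$.

At each $v\in\Sigma_3$ exactly one of $B_1,B_2$ is split. Call $\gamma=(\gamma_1,\gamma_2,1)$ \emph{good} if, at each such $v$, its component in the split algebra has distinct eigenvalues in $F_v$ and its other component is not central. We claim that $\kappa(\gamma)=1$ for good $\gamma$.

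Put $\bj_i=\gamma_i-\gamma_i^*$ and $J_i=\bj_i^2\in F^\times$ for $i=1,2$. At each $v\in\Sigma_3$ exactly one of $J_1,J_2$ is a square, so $J_1J_2$ is not. Hence $B_3$ contains a pure quaternion $\bj_3$ with $\bj_3^2=(J_1J_2)^{-1}$. The operator
\[
\tau=\bj_1\otimes\bj_2\otimes\bj_3
\]
satisfies $\tau^2=1$ and $\tau^*=-\tau$. It therefore multiplies the alternating form by $-1$, and its two eigenspaces are rational Lagrangians. They are stable under $\gamma$, which commutes with $\tau$. Moreover $\omega_v(\gamma)$ is the positive lift at every $v$: apply \eqref{e:P} to $\gamma_3=1$ if $v\notin\Sigma_3$, and to the split one of $\gamma_1,\gamma_2$ if $v\in\Sigma_3$. Lemma \ref{l:pos} now proves the claim.

For arbitrary $\gamma=(\gamma_1,\gamma_2,1)$ it is enough to find $\sigma\in B_1^1\times B_2^1$ such that both $\sigma$ and $\gamma\sigma$ are good. These are open conditions at the places in $\Sigma_3$, so by weak approximation we may work at one such place. In the division factor they exclude only finitely many elements. In the split factor, choose a basis in which $\gamma_i$ has a nonzero upper left entry, and take $\sigma_i=\diag(t,t^{-1})$ with $|t|$ large. Then $\sigma_i$ and $\gamma_i\sigma_i$ have fixed determinants and large traces, so each has distinct eigenvalues in $F_v$.
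\end{proof}

\subsection{The theta lift}
For $h=(h_1,h_2)$ and $g\in B^\times(\A)$ with $\nu(h)=\nu(g)$, write
\[
\omega(h;g)=\omega(h_1,h_2,g/\nu(g)).
\]
By \eqref{e:weil}, scalar triples with product $1$ act trivially, so this depends only on the class of $h$ in $H(\A)$. For $f\in\pi_B$ put
\[
\theta_\varphi(f)(h)=\int_{[B^1]}\Theta(\omega(h;xg)\varphi)\,f(xg)\,dx .
\]
This is independent of $g$, and is defined on the subgroup of those $h$ with $\nu(h)\in\nu(B^\times(\A))$. By Proposition \ref{p:prod} and the norm theorem, it is left invariant under the rational points of this subgroup. By weak approximation it extends uniquely to a function on $[H]$. From the definition,
\begin{equation}\label{e:equiv}
\theta_\varphi(f)(hh')=\theta_{\omega(h';g')\varphi}(\pi_B(g')f)(h)\qquad\text{if }\nu(h')=\nu(g').
\end{equation}

\section{Schwartz functions}\label{s:schwartz}

\subsection{Admissible data}
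Choose a model at each place $v$. We require its type $i$ to be $3$ whenever $v\in S$ and $B_v$ is split. We now describe orders, embeddings and functions $\varphi_v$ such that
\begin{equation}\label{e:type}
\omega(h_1,h_2;g)\varphi=\chi_{B_1}(h_1)\chi_{B_2}(h_2)\chi_B(g)^{-1}\varphi
\end{equation}
whenever both sides are defined.

\subsubsection{Finite places}
Write $n=n_v$. Choose an Eichler order $\cR\subset D$ of reduced discriminant $\fp^n$, with an orientation $o$ in case (rps). When $D$ is split we use coordinates $\smat{x_1}{x_2}{x_3}{x_4}$ in which $\cR=\smat{\fo}{\fo}{\fp^n}{\fo}$ and $o(x)=x_4$. Up to a scalar, put
\[
\varphi_v(x)=1_\cR(x)\,\mu_0(x_4)\quad\text{in case (rps)},\qquad\varphi_v=1_\cR\quad\text{otherwise},
\]
where $\mu_0$ is $\mu_v$ on $\fo^\times$ and $0$ elsewhere. Give $B_{j,v}$ and $B_{l,v}$ the order $\cR$, and give $B_{i,v}$ the order $\smat{\fo}{\fo}{\fp^n}{\fo}$. In case (rps), orient these by $o\circ*$, by $o$, and by the lower right entry, respectively.

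For diagonal $g_i$, \eqref{e:type} is read off from \eqref{e:weil}. For upper and lower unipotent $g_i$ it holds because $\nu$ takes values in $\fo$ on the support of $\varphi_v$, and in $\fp^{-n}$ on the support of $\widehat\varphi_v$. Indeed, the latter support lies in $\smat{\fp^{-n}}{\fp^{-n}}{\fo}{\fo}$ if $D$ is split, and in the inverse of the maximal ideal of $\cR$ otherwise. These elements generate the group in question.

\subsubsection{Real places}
Write $D=\C\oplus\C\bj$ with $\bj^2=\varepsilon_D$, so that $\nu(z+z'\bj)=|z|^2-\varepsilon_D|z'|^2$. Let $m=k_v$ if $D$ is split, and $m=k_v-2$ otherwise. Up to a scalar, put
\[
\varphi_v(z+z'\bj)=\bar z^{\,m}e^{-2\pi(|z|^2+|z'|^2)} .
\]
By \eqref{e:weil}, this has weight $\pm m$ under $\C^1\subset B_{j,v}$ and under $\C^1\subset B_{l,v}$. Under $\mathrm{SO}_2\subset B_{i,v}$, the factor in $z$ is a harmonic polynomial times a Gaussian and has weight $m+1$, while the Gaussian in $z'$ has weight $-\varepsilon_D$. The total is $k_v$. We take the three embeddings $\iota_v$ given by these circles, composed with complex conjugation where necessary to make \eqref{e:type} hold.

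\subsubsection{Global conditions}
We call the data \emph{admissible} if they are unramified at almost all places, if \eqref{e:cm} holds for all three algebras, and if $\varphi=\bigotimes\varphi_v$ is scaled so that
\[
\|\varphi\|^2\sim\prod_{v\in S}C_v,\qquad
C_v=\begin{cases}1&\text{in case (st)},\\ q_v-1&\text{in case (rps)},\\ \pi^{-m}&\text{if $v$ is real}.\end{cases}
\]

\begin{prop}\label{p:JL}
For admissible data there is a scalar $\alpha(B_1,B_2)$ such that
\[
e_BM_B\,\theta_\varphi(f_B)=\alpha(B_1,B_2)\,f_{B_1}\otimes f_{B_2}.
\]
\end{prop}

\begin{proof}
This is Eichler's commutation relation \cite{Ei}. At an unramified place $v$, use the model of type $2$. There $\omega(a,1;g)\varphi_v(x)=\varphi_v(a^{-1}xg)$, and $\varphi_v=1_{\M_2(\fo_v)}$. The integral matrices whose determinant is a fixed uniformizer form a double coset of $\SL_2(\fo_v)$. Let $a$ run through common representatives for its left and right cosets, and let $t$ be one of them. The spherical Hecke algebra is commutative, so $\sum_a\varphi_v(a^{-1}y)=\sum_a\varphi_v(ya^{-1})$. Putting $y=xt$ gives $\sum_a\omega(a,1;t)\varphi=\sum_a\omega(1;ta^{-1})\varphi$. Two applications of \eqref{e:equiv} now give
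\[
\sum_a\theta_\varphi(f_B)(h_1a,h_2)=\sum_a\theta_{\omega(1;ta^{-1})\varphi}(\pi_B(t)f_B)(h)=\theta_\varphi\Bigl(\sum_a\pi_B(a)f_B\Bigr)(h).
\]
The same holds in the variable $h_2$. By \eqref{e:equiv}, the lift also has the central character of $f_B$ in each variable. Strong multiplicity one places it in $\pi_{B_1}\boxtimes\pi_{B_2}$. It is a new vector by \eqref{e:equiv} and \eqref{e:type}.
\end{proof}

\subsection{The choices of Ichino and Prasanna}\label{ss:compare}
The construction in \cite{IP} starts from presentations $B_i=(u,J_i)$ for $i=1,2$, with $u$ totally negative and with $u,J_1,J_2\in\fo$ in prescribed classes modulo squares of units at the places dividing $2\ell D_F\fN\infty$.

Such presentations exist by Dirichlet's theorem. Choose $J_1$, $J_2$ and then $u$ in the prescribed classes, each with just one further prime factor, and make $u$ a square unit at the further prime factors of $J_1J_2$. The Hilbert symbols $(u,J_i)_v$ are then correct away from the further prime factor of $u$. By reciprocity they are correct there too, so the $J_i$ are squares there. At the remaining places $J_1$ and $J_2$ are units, so one of $J_1,J_2,J_1J_2$ is a square, as \cite{IP} requires.

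Reading the definitions shows that the resulting data are admissible. The space $B_1\otimes_{F(\sqrt u)}B_2$ of \cite[\S2.2]{IP} is a space $V$ as in \S\ref{ss:setup}. The formulas for the local Weil representations in \cite[\S5.2]{IP} are \eqref{e:weil} up to a change of coordinates. Their models have type $3$ when they use a square root of $u$ or $J_1J_2$, and type $i$ when they use a square root of $J_i$. In these coordinates the orders and functions of \cite[\S5.5]{IP} are the ones above, and \eqref{e:cm} holds with $\bi=\sqrt u$. Finally, the squared norms prescribed in \cite[\S7.2]{IP} are $\sim C_v$, and the measure prescribed there gives $[B^1]$ the volume $e_BM_B$.

Thus the constant in Conjecture D is the scalar of Proposition \ref{p:JL} for one choice of admissible data. We will prove Theorem \ref{t:rel} for every choice.

\section{The Rallis inner product formula}\label{s:rallis}

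Let $\Phi=\prod\Phi_v$ and $\Psi=\prod\Psi_v$ be the matrix coefficients $\langle\omega(1;g)\varphi,\varphi\rangle$ and $\langle\pi_B(g)f_B,f_B\rangle$ on $B^1(\A)$, normalized so that $\Phi_v(1)=\Psi_v(1)=1$. Put $Z_v=\int_{B_v^1}\Phi_v\Psi_v\,dg$.

\begin{thm}\label{t:rallis}
We have
\[
\|\theta_\varphi(f_B)\|^2=M_B^{-1}\,\|\varphi\|^2\,\|f_B\|^2\,\frac{L^S(1,\Pi,\ad)}{\zeta_F^S(2)^2}\prod_{v\in S}Z_v .
\]
\end{thm}

\subsection{Local zeta integrals}
In this subsection we write $q=q_v$, $k=k_v$ and $n=n_v$.

\begin{lem}\label{l:zeta}
Each $Z_v$ converges absolutely. For $v\notin S$ and $\operatorname{Re}s\ge0$,
\begin{equation}\label{e:ur}
\int_{B_v^1}\Phi_v^{1+s/2}\,\Psi_v\,dg=\frac{L(1+s,\Pi_v,\ad)}{\zeta_v(2+s)\zeta_v(2+2s)} .
\end{equation}
For $v\in S$,
\[
e_{B,v}Z_v=\begin{cases}
1&\text{if $B_v$ is ramified, and in case \textup{(rps)}},\\
(q-\varepsilon_D)/(q+\varepsilon_D)&\text{in case \textup{(st)} with $B_v$ split},\\
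8\pi/(k+m)&\text{if $v$ is real and $B_v$ is split}.
\end{cases}
\]
\end{lem}

\begin{proof}
\emph{The case $v\notin S$.} Let $\|g\|$ be the largest absolute value of an entry of $g$. In a model of any type, \eqref{e:weil} gives $\Phi_v(g)=\|g\|^{-2}$ for diagonal $g$, and hence for all $g$. Let $\beta$ be the ratio of the Satake parameters, so that $q^{-1}<|\beta|<q$. The integral of $\Psi_v$ over $\|g\|\le q^j$ is the eigenvalue $q^j(\beta^{-j}+\dots+\beta^j)$ of $T(\fp^{2j})$, normalized by the central character. With $X=q^{-2-s}$, the integral in \eqref{e:ur} is therefore
\[
(1-X)\sum_{j\ge0}(qX)^j(\beta^{-j}+\dots+\beta^j)=\frac{(1-X)(1+qX)}{(1-\beta qX)(1-\beta^{-1}qX)},
\]
which is the stated value. The convergence is absolute, since $\Psi_v$ is constant where $\|g\|$ is.

\emph{The case when $B_v$ is ramified.} The compact group $B_v^1$ acts on $\cS(D)$ by translations. The function $\varphi_v$ generates an irreducible representation of dimension $e_{B,v}$, and $\Phi_v=\overline{\Psi_v}$ by \eqref{e:type}. Apply Schur orthogonality.

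\emph{The case \textup{(st)} with $B_v$ split.} Let $\mathfrak P$ be the radical of $\cR$. Then $\mathfrak P^2=\fp\cR$, $[\cR:\mathfrak P]=q^2$ and $\widehat{1_\cR}=q^{-1}1_{\mathfrak P^{-1}}$. The Iwahori double cosets in $\SL_2(F_v)$ are represented by $w_{2j}=\diag(\varpi^j,\varpi^{-j})$ and $w_{2j+1}=w_{2j}\smat01{-1}0$, where $\varpi$ is a uniformizer. The coset of $w_j$ has volume $q^{|j|}/(q+1)$. By \eqref{e:weil}, $\omega_v(w_j)1_\cR=(\varepsilon_D/q)^j1_{\mathfrak P^{-j}}$, so $\Phi_v(w_j)=(\varepsilon_D/q)^{|j|}$. The Iwahori--Hecke algebra acts on the new vector by its sign character, so $\Psi_v(w_j)=(-q)^{-|j|}$. Hence
\[
(q+1)Z_v=\sum_{j\in\Z}(-\varepsilon_D/q)^{|j|}=\frac{q-\varepsilon_D}{q+\varepsilon_D}.
\]

\emph{The case \textup{(rps)}.} By \eqref{e:type}, $\Phi_v\Psi_v=1$ on $\SL_2(F_v)\cap\cO_{B,v}$, which has volume $1/e_{B,v}$. We show that $\Phi_v$ vanishes elsewhere.

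The space $D$ is the orthogonal sum of two hyperbolic planes, with coordinates $(x_1,x_4)$ and $(x_2,x_3)$, and $\Phi_v$ factors accordingly. A Fourier transform in $x_1$ turns the Weil representation of the first plane into right translation on row vectors $(x,y)$, and turns our function into $\mu_0(x)1_\fo(y)$. Substituting $y=xt$, we see that the first factor of $\Phi_v\smat abcd$ is a multiple of
\[
\int_{t\in\fo,\ b+dt\in\fo}\mu_0(a+ct)\,dt .
\]
Suppose that this is nonzero. The domain is a coset of $\fo\cap d^{-1}\fo$, and $\mu_0$ has integral $0$ over every coset of a fractional ideal strictly larger than $\fp^n$. So $|c|\le q^{-n}\max(1,|d|)$. There is also a $t\in\fo$ with $a+ct\in\fo^\times$ and $b+dt\in\fo$. The identity $1=d(a+ct)-c(b+dt)$ then rules out $|d|>1$. Hence $c\in\fp^n$ and $a,b,d\in\fo$.

\emph{The case when $v$ is real and $B_v$ is split.} At $\diag(e^t,e^{-t})$ we have the standard formula $\Psi_v=\cosh(t)^{-k}$. Rescaling the Gaussian integral gives $\Phi_v=\cosh(t)^{-m-2}$. Therefore
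\[
Z_v=4\pi\int_0^\infty\cosh(t)^{-k-m-2}\sinh(2t)\,dt=\frac{8\pi}{k+m}.\qedhere
\]
\end{proof}

\subsection{The Siegel--Weil formula}
Let $G^\square\supset B^1\times B^1$ be the unitary group of the hermitian form $x_1y_1^*-x_2y_2^*$ on $B^2$, and let $P$ be the stabilizer of the diagonal line. The dual pair $G^\square\times\U(V)$ has its usual Weil representation $\omega^\square$ on $\cS(V(\A))$ \cite{We,Ku}. This is the Schr\"odinger model for the diagonal Lagrangian in $\V\oplus\V^-$, where $\V^-$ has the opposite form. The group $\U(V)$ acts by translations, and rational points fix the sum over $V(F)$.

Choose a maximal compact subgroup $K$, standard at almost all places, with $G^\square(\A)=P(\A)K$. Put $\eta(pk)=\delta_P(p)^{1/3}$, where $\delta_P$ is the modulus character. For $K$-finite $\phi$ and $\operatorname{Re}s>1$, put
\[
E(g,s,\phi)=\sum_{\gamma\in P(F)\backslash G^\square(F)}(\omega^\square(\gamma g)\phi)(0)\,\eta(\gamma g)^s .
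\]
Yamana's theorem \cite[Theorems 3.1 and 3.4]{Ya}, for the anisotropic plane $V$, states that the meromorphic continuation of this series is holomorphic at $s=0$, and that
\begin{equation}\label{e:SW}
E(g,0,\phi)=\int_{[\U(V)]}\sum_{x\in V(F)}(\omega^\square(g)\phi)(h^{-1}x)\,dh .
\end{equation}
Our $s=0$ is the point $\frac12$ in the usual normalization. The holomorphy holds for all holomorphic sections, so the choice of $K$ does not affect the value.

\begin{lem}\label{l:SO}
Formula \eqref{e:SW} remains true with $[H^1]$ in place of $[\U(V)]$.
\end{lem}

\begin{proof}
It is enough to show that $\phi\mapsto\int_{[H^1]}\sum_x\phi(h^{-1}x)\,dh$ is invariant under each $\U(V)(F_v)$, and then to average over $H^1(\A)\backslash\U(V)(\A)$. If $v\in\Sigma_B$, then $\U(V)(F_v)=H^1(F_v)$, because any other element would interchange the non-isomorphic algebras $B_{1,v}$ and $B_{2,v}$.

If $v\notin\Sigma_B$, split the sum into $H^1(F)$-orbits. The term $\phi(0)$ is invariant. The orbit of $x\ne0$ contributes a multiple of $\int_{T(\A)\backslash H^1(\A)}\phi(h^{-1}x)\,dh$, where $T$ is the anisotropic torus $\U(x^\perp)^0$. The group $\U(x^\perp)(F_v)$ is the orthogonal group of a binary form, so it contains a reflection. Conjugating $h$ by this reflection, which fixes $x$, shows that the orbital integral is invariant under it. The reflection and $H^1(F_v)$ generate $\U(V)(F_v)$.
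\end{proof}

\subsection{Proof of Theorem \ref{t:rallis}}
We use the doubling method \cite{PSR,Li}. The Heisenberg representation of $\V\oplus\V^-$ is $\rho\otimes\bar\rho$. In the model $\cS(V(\A))$, the vector $\varphi\otimes\bar\varphi$ becomes $\phi(x)=\langle\rho(x)\varphi,\varphi\rangle$, and Poisson summation identifies the sum over $V(F)$ with $\Theta\otimes\bar\Theta$. At the real places $\phi$ is a polynomial times a Gaussian, and we choose $K$ so that $\phi$ is $K$-finite.

For $h\in H^1(\A)$, the formula for $\phi$ shows that $\omega(h;1)\otimes\bar\omega(h;1)$ is translation by $h$. For $x,y\in B^1(\A)$, the operators $\omega^\square(x,y)$ and $\omega(1;x)\otimes\bar\omega(1;y)$ lift the same transformation, so their ratio is a character of $B^1(\A)^2$. It is trivial on rational points by Proposition \ref{p:prod}, and on the perfect group $\SL_2(F_v)^2$ at any split place. By strong approximation it is trivial. Lemma \ref{l:SO} therefore gives
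\begin{equation}\label{e:kernel}
\int_{[H^1]}\Theta(\omega(h;x)\varphi)\,\overline{\Theta(\omega(h;y)\varphi)}\,dh=E((x,y),0,\phi).
\end{equation}
Since $B$ is a division algebra, each isotropic line in $B^2$ is spanned by $(\gamma,1)$ for a unique $\gamma\in B^1(F)$. The diagonal $B^1$ lies in $P$, and $\delta_P$ is trivial on it. Hence, for $\operatorname{Re}s>1$,
\begin{equation}\label{e:orbit}
E((x,y),s,\phi)=\|\varphi\|^2\sum_{\gamma\in B^1(F)}\Phi_s(y^{-1}\gamma x),\qquad\Phi_s(g)=\Phi(g)\,\eta(g,1)^s .
\end{equation}

Now let $c$ run through a narrow ray class group of $F$. Choose finite adelic points $g_c$ of $B^\times$ and $h_c$ of $H$ with the same norm, in the class $c$. By the norm theorem, $[B^1]g_c$ and $[H^1]h_c$ are fibers of $\nu$ on $[B^\times]$ and $[H]$. If a function is invariant under the center and a given open compact subgroup, and the modulus is large enough, its integral is thus the average over $c$ of its integrals over these fibers.

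Apply \eqref{e:kernel} and \eqref{e:orbit} to $\omega(h_c;g_c)\varphi$, with $K$ conjugated by $(g_c,g_c)$. This replaces $\Phi_s(g)$ by $\Phi_s(g_c^{-1}gg_c)$. Write $f=f_B$. Then $\int_{[H^1]}|\theta_\varphi(f)(hh_c)|^2dh$ is $\|\varphi\|^2$ times the value at $s=0$ of
\begin{multline*}
\int_{[B^1]}\int_{[B^1]}\sum_\gamma\Phi_s(g_c^{-1}y^{-1}\gamma xg_c)\,f(xg_c)\overline{f(yg_c)}\,dx\,dy\\
=M_B^{-1}\int_{[B^1]}\overline{f(yg_c)}\int_{B^1(\A)}\Phi_s(g)f(yg_cg)\,dg\,dy .
\end{multline*}
The average over $c$ of the last expression is $M_B^{-1}\|f\|^2\prod_v\int_{B_v^1}\Phi_{s,v}\Psi_v\,dg$.

At almost all $v$ the function $\phi_v$ is fixed by $K_v$, so $(\omega^\square(g)\phi_v)(0)=\eta_v(g)^2\phi_v(0)$. Thus $\Phi_{s,v}=\Phi_v^{1+s/2}$, and the local factor is \eqref{e:ur}. At each of the other places $\eta_v(g,1)$ is bounded above. Indeed, $\eta_v^{-2}$ is comparable to the length of the translated Pl\"ucker vector of the diagonal in $\bigwedge^4_{F_v}B_v^2$, and $(g,1)$ does not move the component of this vector in the second copy of $B_v$. So these local integrals are holomorphic for $\operatorname{Re}s>0$, and tend to $Z_v$ by dominated convergence as $s\to0^+$. The adjoint $L$-function is holomorphic at $1$. Letting $s\to0^+$, and using \eqref{e:ur} at $s=0$ for the exceptional places outside $S$, we obtain the theorem.\qed

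\section{The period relations}\label{s:main}

\subsection{Proof of Theorem \ref{t:rel}}
Write $\alpha=\alpha(B_1,B_2)$. Proposition \ref{p:JL} and Lemma \ref{l:q} give
\[
|\alpha|^2q_{B_1}q_{B_2}\sim e_{B_1}M_{B_1}\,e_{B_2}M_{B_2}\,(e_BM_B)^2\,\|\theta_\varphi(f_B)\|^2 .
\]
Put $E_v=e_{B_1,v}M_{B_1,v}\,e_{B_2,v}M_{B_2,v}$. Theorem \ref{t:rallis} and Lemma \ref{l:q} turn this into
\[
|\alpha|^2q_{B_1}q_{B_2}\sim q_B\cdot L^S(1,\Pi,\ad)\prod_{v\mid\fN}\zeta_v(2)^2\prod_{v\in S}E_v\cdot e_{B,v}Z_v\cdot C_v .
\]
Up to $\ell$-units, the local factors are as follows, by Lemma \ref{l:zeta}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|}\hline
v&E_v&e_{B,v}Z_v&C_v&L_v\\ \hline
\text{(rps)}&(q_v+1)^2&1&q_v-1&(q_v-1)^{-1}\\
\text{(st), $B_v$ split}&(q_v+\varepsilon_D)^2&\frac{q_v-\varepsilon_D}{q_v+\varepsilon_D}&1&(q_v^2-1)^{-1}\\
\text{(st), $B_v$ ramified}&q_v^2-1&1&1&(q_v^2-1)^{-1}\\ \hline
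\text{real, all three split}&\pi^{-2}&\pi&\pi^{-k_v}&\pi^{-k_v-1}\\
\text{real, only $B_v$ split}&\pi^{-4}&\pi&\pi^{2-k_v}&\pi^{-k_v-1}\\
\text{real, $B_v$ ramified}&\pi^{-3}&1&\pi^{2-k_v}&\pi^{-k_v-1}\\ \hline
\end{array}
\]
In each row the product of the first three entries, multiplied by $\zeta_v(2)^2\sim(q_v^2-1)^{-2}$ if $v$ is finite, is $\sim L_v$. This proves Theorem \ref{t:rel}.\qed

\subsection{Proof of Theorem \ref{t:main}}\label{ss:cv}
Put $R_\Xi=R[1/\ell:\ell\notin\Xi]=\bigcap_{\ell\in\Xi}\Rl$. We work in $\C^\times/R_\Xi^\times$, where square roots exist and are unique. For a subset $\Sigma\subset\Sigma_\Pi$ of even size, let $B_\Sigma$ be the algebra ramified at $\Sigma$, and put $c_\Sigma=\Lambda/q_{B_\Sigma}$. Lemma \ref{l:split} says that $c_\varnothing=1$. For distinct nonempty $\Sigma$ and $\Sigma'$, with symmetric difference $\Sigma\triangle\Sigma'$, Theorem \ref{t:rel} says that
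\begin{equation}\label{e:c}
c_\Sigma\,c_{\Sigma'}\sim|\alpha(B_\Sigma,B_{\Sigma'})|^2\,c_{\Sigma\triangle\Sigma'}
\end{equation}
at each $\ell\in\Xi$. The ring $\Rl$ is stable under complex conjugation, so Conjecture D gives
\begin{equation}\label{e:add}
c_{\Sigma\cup\Sigma'}=c_\Sigma\,c_{\Sigma'}\qquad\text{whenever }\Sigma\cap\Sigma'=\varnothing .
\end{equation}

Suppose that $|\Sigma_\Pi|\ge3$. For $v\in\Sigma_\Pi$, choose two other places $a,b\in\Sigma_\Pi$ and define $c_v$ by
\[
c_v^2=c_{\{v,a\}}\,c_{\{v,b\}}/c_{\{a,b\}} .
\]
Replacing $a$ by a fourth place $a'$ does not change $c_v$, since $c_{\{v,a\}}c_{\{a',b\}}=c_{\{v,a'\}}c_{\{a,b\}}$ by \eqref{e:add}. So $c_v$ is well defined. Multiplying the definitions of $c_v$ and $c_a$ gives $c_vc_a=c_{\{v,a\}}$. Every set of even size is a disjoint union of pairs, so \eqref{e:add} gives $c_\Sigma=\prod_{v\in\Sigma}c_v$, which is the required factorization.

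If $v$ is finite, then $B_{\{v,a\}}$ and $B_{\{v,b\}}$ have no ramified real place in common. By \eqref{e:c} and Conjecture D, $c_v^2\sim|\alpha(B_{\{v,a\}},B_{\{v,b\}})|^2\in\Rl$ for each $\ell\in\Xi$. Hence $c_v$ is represented by an element of $R_\Xi$.

If $|\Sigma_\Pi|\le1$, take any $c_v$ equal to $1$. Suppose finally that $\Sigma_\Pi=\{v,w\}$. One of these places, say $w$, is real. For otherwise $\Pi$ would have parallel weight one and a Steinberg component. But in parallel weight one the standard $L$-function is an Artin $L$-function at every place (\cite{RT,Wi} and the argument of \cite[Th\'eor\`eme 4.6]{DS}). Its local inverse roots then have absolute value $1$, whereas that of a unitary Steinberg component has absolute value $q_v^{-1/2}$. We may therefore take $c_v=1$ and $c_w=c_{\{v,w\}}$.\qed

\end{document}
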